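# Quantitative Verification of Pushdown Networks without Thinness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acyclic networks of weighted pushdown systems model recursive processes that observe one another while accumulating costs. Nevatia and Basin showed that the weight of each process in such a network is computable when the weight domains are *thin* pumping semirings. We remove the thinness hypothesis and determine the complexity of the problem. Over arbitrary pumping semirings, it takes polynomially many semiring operations for one process, exponentially many for networks of depth two, and doubly exponentially many for all acyclic networks. Unconditional lower bounds show that both jumps are necessary, already for two and three processes. The network algorithm rests on a structural result: the local traces of each process form an effectively context-free language. We then consider the weight of the whole interleaved trace. It is computable over every pumping semiring that is thin or commutative, but not over a certain finite pumping semiring.

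## 1 Introduction

A weighted pushdown system (wPDS) is a recursive program whose transitions carry values from an idempotent semiring [5, 15]. The basic query asks for the sum of the weights of all runs between two configurations. Depending on the semiring, the answer is a worst-case latency, a least cost, or a dataflow fact.

Nevatia and Basin [13] recently posed this query for the acyclic networks of Atig et al. [3], in which pushdown processes observe each other's control states. They introduced *pumping semirings*, in which the weights of a pumped family of runs have a closed form, and proved two theorems. For one process, the query can be answered in doubly exponential time over every pumping semiring [13, Thm. 3.4, Prop. 5.8]; they ask whether their procedure is in fact singly exponential. Their main theorem [13, Thm. 7.2] computes the weight of every process of an acyclic network, provided that the semirings are *thin*. This means that inserting a transition into a trace never lowers its weight, or that it never raises it.

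**Challenges.** Two features limit their network algorithm. First, it summarises each process by the upward or downward closure of its traces, and needs thinness to recover the weights. Second, it feeds the result of one expensive computation into the next, once per process, and comes with no elementary bound. We address the first by keeping the process of interest exact and closing only the others. For the second, we split closures into pieces whose length is multiplied, rather than exponentiated, by each further process.

### 1.1 A Motivating Example

Consider a client that acquires ($\mathsf a$) and releases ($\mathsf b$) a lock. On its normal route, it performs some word of $(\mathsf{ab})^*$ and then visits a state $\mathsf{req}$. On a fallback route, it performs $\mathsf{aa}$ and never visits $\mathsf{req}$. A server observes the client and can finish only after seeing $\mathsf{req}$. Does the client alternate between $\mathsf a$ and $\mathsf b$ on all runs where both processes finish?

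In isolation, the client's behaviours are $(\mathsf{ab})^*\cup\{\mathsf{aa}\}$. Within the network, they are $(\mathsf{ab})^*$. These languages have the same upward closure and the same downward closure, so no thin semiring distinguishes them. A finite pumping semiring does (Example 3.2).

### 1.2 Contributions

Our main result, Theorem 3.5, solves the network problem over all pumping semirings. The table gives the number of semiring operations for inputs of size $n$. The *depth* of a network is the largest number of processes on a directed path of channels.

| Network | Nevatia and Basin [13] | This paper, all pumping semirings | Lower bound |
|---|---|---|---|
| One process | doubly exponential | $\mathrm{poly}(n)$ | |
| Depth 2 | thin only | $2^{\mathrm{poly}(n)}$ | $2^{\Omega(n)}$ |
| Any depth | thin only | $2^{2^{\mathrm{poly}(n)}}$ | $2^{2^{\Omega(n)}}$ |

The bounds match up to the polynomial in the topmost exponent, which we do not determine.

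In Section 4, we give the polynomial algorithm for one process. In Sections 5 and 6, we prove that the local traces of a network are context-free. This reduces the network problem to the one-process problem over *every* idempotent semiring. In Section 7, we prove the lower bounds, and show that cost thresholds are NEXPTIME-complete or coNEXPTIME-complete.

The problem of [13] weighs each process separately. In Section 8, we ask whether its strongest form, which weighs the interleaved trace of the whole network, is also solvable over all pumping semirings. We show that it is not, and we solve it over those that are thin or commutative.

## 2 Notation and Background

### 2.1 Some Basic Definitions

**Words.** We write $u\sqsubseteq v$ if $u$ is a scattered subword of $v$. The downward and upward closures of a language $L$ under $\sqsubseteq$ are $L{\downarrow}$ and $L{\uparrow}$.

**Grammars.** Our context-free grammars have productions $X\to YZ$ and $X\to x$, where $x$ is a letter or $\epsilon$. We remove non-terminals $X$ whose language $L_X$ is empty. A *pump* of $X$ is a pair $\langle u,v\rangle$ of terminal words with $X\Rightarrow^* uXv$. The nodes of a derivation tree are labelled by non-terminals, and the tree is *simple* if no label repeats on a branch.

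Every derivation tree arises from a simple tree by inserting one pump, possibly empty, at each node. To see this, cut the tree at a lowest occurrence of its root label and recurse on the children of that occurrence.

We use the standard polynomial constructions for converting between grammars and pushdown automata, for intersection with an NFA, and for projection [11].

**Idempotent Semirings.** An idempotent semiring $\mathcal S=\langle S,\oplus,\otimes,\mathbf 0,\mathbf 1\rangle$ is ordered by $a\le b\iff a\oplus b=b$, and infinite sums are suprema. We assume $\mathbf 0\neq\mathbf 1$ and usually omit $\otimes$. A *weight function* $\mathsf{wt}$ maps letters to non-zero elements, and extends multiplicatively to words. For a language $L$, we put $\mathsf{wt}(L)=\bigoplus_{w\in L}\mathsf{wt}(w)$ when this sum exists.

### 2.2 Networks of Weighted Pushdown Systems

We use the model of [13]. A pushdown system (PDS) has finitely many control states. Each transition has a source and a target state, and pushes, pops, tests or leaves alone the top of the stack. For configurations $c,c'$, let $\mathrm{Paths}(c,c')$ be the set of transition sequences leading from $c$ to $c'$. A grammar for this language is computable in polynomial time. A wPDS is a PDS with a weight function on its transitions.

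An *acyclic network* $\mathcal N$ consists of wPDSs $1,\dots,k$ and an acyclic channel relation specifying which processes each one observes. We number the processes so that each observes only smaller ones. Process $i$ has states $Q^i$, transitions $\Delta_i$, a semiring $\mathcal S^i$ and a weight function $\mathsf{wt}^i$. The sets $\Delta_i$ are disjoint, with union $\Delta$.

Put $\mathbf Q_i=Q^1\times\dots\times Q^i$, so that $\mathbf Q_0$ is a singleton. Each $\delta\in\Delta_i$ has a *guard* on the states of the processes that $i$ observes. We view it as a set $\phi^\delta\subseteq\mathbf Q_{i-1}$, and discard transitions with empty guards.

Fix global configurations $\mathbf c,\mathbf c'$. Let $T_i=\mathrm{Paths}(\mathbf c^i,\mathbf c'^i)$, and let $\pi_i$ be the projection onto $\Delta_i$. At a position of a word, the *current state* of process $i$ is the target of the last preceding letter of $\Delta_i$, or its state in $\mathbf c$ if there is none.

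A word $\tau\in\Delta^*$ is a *global trace* if $\pi_i(\tau)\in T_i$ for all $i$, and the guard of each letter holds for the current states at its position. We write $\mathrm{Paths}_{\mathcal N}$ for the set of global traces, and
$$\mathrm{Loc}_i=\pi_i(\mathrm{Paths}_{\mathcal N})$$
for the set of *local traces* of process $i$. The size $n$ of an input counts its states, stack symbols, transitions and guard tuples, and the lengths of $\mathbf c$ and $\mathbf c'$.

## 3 Pumping Semirings and Main Results

### 3.1 Pumping Semirings

**Definition 3.1** ([13, Def. 3.1]). A *pumping semiring* is an idempotent semiring with a unary operator $\circledast$ such that:

- **(C1)** $\bigoplus_{j\in\mathbb N}a^jb\,c^j=a^\circledast b\,c^\circledast$ for all $b$ and all non-zero $a,c$;
- **(C2)** multiplication distributes on both sides over the countable sums that exist, and these sums may be regrouped;
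- **(C3)** $\circledast$ takes finitely many values.

It is *$\le$-thin* if $\mathbf 1\le a$ for all $a\ne\mathbf 0$, and *$\ge$-thin* if $a\le\mathbf 1$ for all $a$.

None of our algorithms needs (C3). By [13, Prop. 3.2], whose proof uses only (C1), we have $a^\circledast=\bigoplus_j a^j$ for $a\neq\mathbf 0$. Hence $a^*:=(\mathbf 1\oplus a)^\circledast$ equals $\bigoplus_j a^j$ for every $a$.

A *circuit* is a straight-line program that applies sum, product and star to letters and to the constants $\mathbf 0,\mathbf 1$. Interpreted over languages, it denotes a regular language $R$. By (C2) and induction on the gates, interpreting it over a pumping semiring yields $\mathsf{wt}(R)$.

**Example 3.2.** Let $K$ be a non-empty regular language that is not the set of all words. A *context* of a language $X$ is a pair $\langle x,z\rangle$ with $xXz\subseteq K$. Identifying languages with the same contexts respects concatenation and arbitrary unions. The classes $[X]$ form a finite idempotent semiring $\mathcal S_K$, the syntactic semiring of $K$ [14]. It satisfies (C2), and
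$$[X]\le[K]\iff X\subseteq K.$$

Call $K$ *stable* if, for all words $x,y,z$ and non-empty languages $U,V$,
$$\bigcup_j xU^jyV^jz\subseteq K\quad\text{implies}\quad xU^*yV^*z\subseteq K.$$
Then $\mathcal S_K$ is a pumping semiring, with $[X]^\circledast=[X^*]$.

The language $K=(\mathsf{ab})^*$ is stable. Indeed, the case $j=2$ forces all words of $U\cup V$ to have even length. The case $j=1$ then shows that they continue the alternation after $x$ and after $xy$, respectively. This semiring answers the question of Section 1.1. It is not thin, since $[\{\mathsf a\}]$ and $\mathbf 1$ are incomparable.

The restriction to non-zero factors in (C1) could be an obstacle, since a product of non-zero weights may vanish. The next proposition removes it.

**Proposition 3.3.** *A pumping semiring with zero divisors is $\ge$-thin.*

*Proof.* Let $ac=\mathbf 0$ with $a,c\ne\mathbf 0$. If $cy\neq\mathbf 0$, then (C1) gives
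$$cy\le a^*(cy)^*=\bigoplus_j a^j(cy)^j=\mathbf 1.$$
Thus $cy\le\mathbf 1$ for every $y$. For any $x\neq\mathbf 0$, we now get $x\le c^*x^*=\bigoplus_j c^jx^j\le\mathbf 1$. ∎

### 3.2 Quantitative Reachability

We study the two problems of [13].

> **QuantReach.** Given a wPDS and configurations $c,c'$, decide whether $\mathrm{Paths}(c,c')\neq\emptyset$, and compute $\mathsf{wt}(\mathrm{Paths}(c,c'))$.

> **GenConfigReach.** Given an acyclic network and global configurations $\mathbf c,\mathbf c'$, decide whether $\mathrm{Paths}_{\mathcal N}\neq\emptyset$, and compute $\mathsf{wt}^i(\mathrm{Loc}_i)$ for every $i$.

As in [13], we count semiring operations at unit cost.

**Theorem 3.4.** *Given a PDS and configurations $c,c'$, one can construct in polynomial time a circuit that evaluates to $\mathsf{wt}(\mathrm{Paths}(c,c'))$ for every pumping semiring and every weight function.*

**Theorem 3.5.** *Over arbitrary pumping semirings $\mathcal S^1,\dots,\mathcal S^k$, the sums in GenConfigReach exist, and the problem can be solved in time*

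1. *$\mathrm{poly}(n)$ for networks of depth 1;*
2. *$2^{\mathrm{poly}(n)}$ for networks of depth 2;*
3. *$2^{2^{\mathrm{poly}(n)}}$ for all acyclic networks.*

**Theorem 3.6.** *There is a fixed thin pumping semiring over which every algorithm for GenConfigReach that accesses weights only through the semiring operations and comparisons needs*

1. *$2^{\Omega(n)}$ operations on a family of networks with two processes;*
2. *$2^{2^{\Omega(n)}}$ operations on a family of networks with three processes.*

## 4 An Algorithm for Quantitative Reachability

We replace a context-free language by a regular language of the same weight that has a small circuit. Fix a pumping semiring and a weight function.

### 4.1 Splitting Pumps

Write $L\preceq L'$ if, for all words $x,z$, every upper bound on the weights of the words in $xL'z$ also bounds those in $xLz$. This preorder contains inclusion, and is compatible with concatenation and arbitrary unions. Intuitively, the following lemma says that each half of a pump can be used on its own.

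**Lemma 4.1.** *If $U,V$ are non-empty and $ULV\preceq L$, then $UL\preceq L$ and $LV\preceq L$.*

*Proof.* Let $s$ bound the weights of $xLz$, and let $u\in U$, $y\in L$, $v\in V$. Iterating the hypothesis gives $\mathsf{wt}(xu^jyv^jz)\le s$ for all $j$. If $\mathsf{wt}(u)$ and $\mathsf{wt}(v)$ are non-zero, then (C1) and (C2) give
$$\mathsf{wt}(x)\,\mathsf{wt}(u)^*\,\mathsf{wt}(y)\,\mathsf{wt}(v)^*\,\mathsf{wt}(z)\le s.$$
Hence $xuyz$ and $xyvz$ have weight at most $s$. Otherwise, the semiring has zero divisors. By Proposition 3.3, both weights are then at most $\mathsf{wt}(xyz)\le s$. ∎

### 4.2 Computing Quantitative Reachability

Let $G$ be a grammar. Its dependency graph has an edge from each non-terminal to the non-terminals in its productions. We treat the strongly connected components bottom-up, and construct regular languages $R_X$ such that
$$L_X\subseteq R_X\preceq L_X.\tag{1}$$

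**A Naïve Approach.** Let $C$ be a component, and suppose (1) holds below $C$. Forgetting the stack gives a finite automaton $\mathcal A_C$, a familiar over-approximation [12]. It has states $X^{\rm in}$ and $X^{\rm out}$ for $X\in C$. Its edges are as follows, where unlabelled edges read $\epsilon$.

| Production of $X\in C$ | Edges |
|---|---|
| $X\to YZ$ with $Y,Z\in C$ | $X^{\rm in}\to Y^{\rm in}$, $\;Y^{\rm out}\to Z^{\rm in}$, $\;Z^{\rm out}\to X^{\rm out}$ |
| $X\to YZ$ with only $Y\in C$ | $X^{\rm in}\to Y^{\rm in}$, $\;Y^{\rm out}\xrightarrow{R_Z}X^{\rm out}$ |
| $X\to YZ$ with only $Z\in C$ | $X^{\rm in}\xrightarrow{R_Y}Z^{\rm in}$, $\;Z^{\rm out}\to X^{\rm out}$ |
| $X\to YZ$ with $Y,Z\notin C$ | $X^{\rm in}\xrightarrow{R_YR_Z}X^{\rm out}$ |
| $X\to x$ | $X^{\rm in}\xrightarrow{x}X^{\rm out}$ |

The paths from $X^{\rm in}$ to $X^{\rm out}$ can have too large a weight, since they may combine the left half of one derivation with the right half of another.

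**Solution.** We use only the *cycles* of $\mathcal A_C$. Let $\Lambda_X$ and $\Theta_X$ be the languages of closed walks at $X^{\rm in}$ and at $X^{\rm out}$, respectively.

**Lemma 4.2.** *Let $X\in C$.*

1. *Every pump of $X$ lies in $\Lambda_X\times\Theta_X$.*
2. *$\Lambda_XL_X\Theta_X\preceq L_X$.*

We defer the proof to Appendix A. For $X\in C$, define
$$R^0_X=\emptyset,\qquad R^{h+1}_X=\Lambda_X\Big(\bigcup_{X\to x}\{x\}\;\cup\bigcup_{X\to YZ}R^h_YR^h_Z\Big)\Theta_X,$$
where $R^h_Y$ means $R_Y$ for $Y\notin C$. Put $R_X=R_X^{|C|}$.

**Proposition 4.3.** *The languages $R_X$ satisfy (1). They are denoted by the gates of a circuit of size $O(|G|^3)$, which depends only on $G$ and is computable in polynomial time.*

*Proof.* Lemma 4.2(2) and induction on $h$ give $R_X^h\preceq L_X$.

Conversely, we claim that $R^h_X$ contains the yield of every tree with root $X$ in which at most $h$ distinct members of $C$ occur. This is vacuous for $h=0$. For $h>0$, cut the tree at a lowest occurrence of $X$. The part above the cut is a pump, to which Lemma 4.2(1) applies. The subtrees at the children of that occurrence avoid $X$, so the induction hypothesis, or (1) below $C$, applies to them. Taking $h=|C|$ gives $L_X\subseteq R_X$.

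Kleene's algorithm computes all $\Lambda_X$ and $\Theta_X$ from the edge labels with $O(|C|^3)$ gates. The edge labels, and each of the $|C|$ rounds, take $O(|G|)$ gates. Summing over the components gives the bound. ∎

By (1), the weights of $L_X$ and of $R_X$ have the same upper bounds. Hence $\mathsf{wt}(L_X)$ exists and equals $\mathsf{wt}(R_X)$. Applying this to a grammar for $\mathrm{Paths}(c,c')$ proves Theorem 3.4. ∎

## 5 Computing Language Closures

The downward-closed languages and the upward-closed languages each form a pumping semiring, in which the weight of a language is its closure [13, Sec. 6]. Unfolding the circuit of Proposition 4.3 therefore gives NFAs of size $2^{\mathrm{poly}(|G|)}$ for $L(G){\downarrow}$ and $L(G){\uparrow}$. Such bounds are known [4, 10]. Iterating them along a network yields a tower of exponentials, so we need a finer statement.

An *atom* is a language $A^*$ or $A^?=A\cup\{\epsilon\}$, for a set $A$ of letters. A *product* of length $m\ge1$ is a concatenation $I=e_1\cdots e_m$ of atoms. It is recognised by an automaton with states $1,\dots,m+1$ and an $\epsilon$-edge from each $j\le m$ to $j+1$. If $e_j=A^*$, the letters of $A$ loop at $j$. If $e_j=A^?$, they lead from $j$ to $j+1$.

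Let $G$ have at most $N$ non-terminals. The usual grammar $G_I$ for $L(G)\cap I$ has non-terminals $X_{st}$ for $s\le t$. Its productions are:

- $X_{st}\to Y_{sr}Z_{rt}$, for $X\to YZ$ and $s\le r\le t$;
- $X_{st}\to x$, for $X\to x$, if the automaton can read $x$ from $s$ to $t$.

Although $G_I$ may have about $m^2N$ non-terminals, its simple trees have size linear in $m$.

**Lemma 5.1.** *A simple tree of $G_I$ has at most $2mN2^N$ nodes.*

*Proof.* Associate the interval $[s,t)$ with a node labelled $X_{st}$, and call the node *long* if $s<t$. The root is long. The intervals of two nodes are nested if the nodes share a branch, and disjoint otherwise. Hence the intervals of long nodes form a laminar family on $m$ points, which has fewer than $2m$ members.

Long nodes with the same interval lie on one branch, so there are at most $N$ of them. A long node has at most one child that is not long. All nodes in the subtree of that child have the same indices, so the subtree has at most $N$ levels and fewer than $2^N$ nodes. ∎

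We now apply Courcelle's construction [6]. For a non-terminal $X$ of $G_I$, let $\lambda(X)$ and $\rho(X)$ be the sets of letters occurring in the left and right halves of its pumps. They are computable in polynomial time by graph reachability. For a simple tree $t$ with root label $X$, define
$$I(t)=\lambda(X)^*\,I(t_1)\,I(t_2)\,\rho(X)^*\qquad\text{or}\qquad I(t)=\lambda(X)^*\,\{x\}^?\,\rho(X)^*,$$
according as the root has subtrees $t_1,t_2$ or uses $X\to x$. Put $\beta=6N2^N$.

**Lemma 5.2.** *The language $(L(G)\cap I){\downarrow}$ is the union of the products $I(t)$, over the simple trees $t$ of $G_I$. Each has length at most $\beta m$.*

*Proof.* Every word of $L(G_I)$ arises by inserting pumps into some simple tree $t$. It then lies in $I(t)$, which is downward-closed.

Conversely, pumps of $X$ compose. So $X$ has a single pump whose halves contain all letters of $\lambda(X)$ and of $\rho(X)$, respectively. Inserting this pump $r$ times at every node of $t$ gives a word of $L(G_I)$. That word has as subwords all words of $I(t)$ of length at most $r$.

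Each node contributes at most three atoms, so Lemma 5.1 gives the length bound. ∎

## 6 Quantitative Network Verification

The main result of this section does not involve weights.

**Theorem 6.1.** *There is a nondeterministic procedure that runs in time $2^{\mathrm{poly}(n)}$ on an acyclic network and a process $i$, and outputs a grammar on each successful computation. The union of the languages of these grammars is $\mathrm{Loc}_i$.*

Atig et al. [3] decide reachability by either a top-down pass with downward closures or a bottom-up pass with upward closures. We let both passes meet at process $i$. The first describes what the processes before $i$ can offer, and the second what those after $i$ require.

### 6.1 The Top-Down Pass

Let $\Sigma_i=\Delta_1\cup\dots\cup\Delta_i\cup\mathbf Q_i$, and call the letters in $\mathbf Q_i$ *snapshots*. An *extended trace* of level $i$ is obtained from a global trace of the subnetwork $1,\dots,i$ by inserting, anywhere and any number of times, the tuple of current states. Let $E_i\subseteq\Sigma_i^*$ be the set of these words. In particular, $E_0=\mathbf Q_0^*$.

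Let $H_i$ consist of the words $w\in\Sigma_i^*$ such that $\pi_i(w)\in T_i$, and the last component of each snapshot is the current state of process $i$. To obtain a grammar for $H_i$, take one for $T_i$. At the start, and after each terminal, insert a non-terminal $J_q$ for the current state $q$. It generates all words over
$$\Delta_1\cup\dots\cup\Delta_{i-1}\cup(\mathbf Q_{i-1}\times\{q\}).$$
This grammar has $\mathrm{poly}(n)$ non-terminals and $2^{\mathrm{poly}(n)}$ productions. Let $N=\mathrm{poly}(n)$ bound the number of non-terminals for all $T_i$ and $H_i$, and put
$$\beta=6N2^N,\qquad M=\beta^k=2^{\mathrm{poly}(n)}.$$

A *shadow* of $w\in\Sigma_i^*$ is a word over $\Sigma_{i-1}$ obtained as follows. Replace each $\delta\in\Delta_i$ by some element of $\phi^\delta$, replace each snapshot $\langle\mathbf x,q\rangle$ by $\mathbf x$, and keep all other letters. Let $\widehat D$ be the set of words having a shadow in $D$. By the definition of global traces,
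$$E_i=H_i\cap\widehat{E_{i-1}}.\tag{2}$$
The map $D\mapsto\widehat D$ preserves unions. It sends a product to a product of the same length.

**Lemma 6.2.** *Suppose $w\in H_i$ has a shadow that is a subword of $v\in E_{i-1}$. Then $w\sqsubseteq w'$ for some $w'\in E_i$ that has shadow $v$ and satisfies $\pi_i(w')=\pi_i(w)$.*

*Proof.* Insert into $w$, at the corresponding positions, the letters of $v$ missing from the shadow. Insert transitions unchanged. Insert a snapshot $\mathbf x$ as $\langle\mathbf x,q\rangle$, where $q$ is the current state of process $i$. The result lies in $H_i$ and has shadow $v$, so (2) applies. ∎

A *descent* of length $i$ is a sequence of trees $t_1,\dots,t_i$, together with products $I_0,\dots,I_i$. Here $I_0=\mathbf Q_0^*$, the tree $t_j$ is a simple tree of the grammar for $H_j\cap\widehat{I_{j-1}}$ from Section 5, and $I_j=I(t_j)$. Let $\mathcal I_i$ be the set of last products of descents of length $i$.

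**Lemma 6.3.** *We have $E_i{\downarrow}=\bigcup_{I\in\mathcal I_i}I$. Each $I\in\mathcal I_i$ has length at most $\beta^i$, and a descent can be guessed and checked in time $2^{\mathrm{poly}(n)}$.*

*Proof.* By (2), Lemma 6.2 and induction on $i$,
$$E_i{\downarrow}=\big(H_i\cap\widehat{E_{i-1}{\downarrow}}\big){\downarrow}=\bigcup_{I\in\mathcal I_{i-1}}(H_i\cap\widehat I\,){\downarrow}.$$
Now apply Lemma 5.2. All alphabets, grammars and trees involved have size $2^{\mathrm{poly}(n)}$. ∎

### 6.2 The Bottom-Up Pass

**Lemma 6.4.** *Let $0\le i\le k$, and let $\tau$ be a global trace with $r$ marked positions. By deleting unmarked transitions of processes after $i$, one can obtain a global trace in which these processes make fewer than $(r+1)M$ moves in total.*

*Proof.* We treat $j=k,k-1,\dots,i+1$ in turn. When $j$ is treated, let $s_j$ count the remaining positions that are marked or belong to a process after $j$. Thus $s_k=r$.

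Cut $\pi_j(\tau)$ wherever a later process moves, and on both sides of each marked letter. This gives $m\le 2s_j+1$ blocks. Tag every letter with the number of its block, and let the grammar $G$ for $T_j$ generate each letter with every tag. Let $I=e_1\cdots e_m$, where $e_h=\{\langle\delta,h\rangle\}^?$ if block $h$ is a marked letter $\delta$, and $e_h=(\Delta_j\times\{h\})^*$ otherwise.

The tagged word belongs to $L(G_I)$. Remove pumps from its derivation tree until the tree is simple, and delete the corresponding letters from $\tau$.

Each half $u$ of a removed pump is read on the loops at one state of the automaton for $I$. It therefore lies within one unmarked block. Since the pump can be repeated, $uu$ is a path in the control graph of process $j$, so $u$ is a closed walk. Consequently, the state of $j$ is unchanged wherever a later process moves. No other guard depends on the state of $j$, so we still have a global trace.

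By Lemma 5.1, process $j$ now makes at most $2(2s_j+1)N2^N$ moves. Hence $s_{j-1}+1\le\beta(s_j+1)$, and finally $s_i+1\le(r+1)M$. ∎

### 6.3 Generalised Configuration Reachability

A word $y=\mathbf x_1\cdots\mathbf x_r\in\mathbf Q_i^*$ is a *demand* if there is a word $\delta_1\cdots\delta_r$ of transitions of processes after $i$ such that:

- its projections lie in $T_{i+1},\dots,T_k$;
- the guard of each $\delta_h$ holds when processes $1,\dots,i$ are in the states $\mathbf x_h$, and the others are in the states reached by $\delta_1\cdots\delta_{h-1}$.

*Proof of Theorem 6.1.* We claim that
$$\mathrm{Loc}_i=\bigcup_{I\in\mathcal I_{i-1}}\;\;\bigcup_{\substack{y\text{ a demand}\\ |y|<M}}\pi_i\big(H_i\cap\widehat I\cap\{y\}{\uparrow}\big).\tag{3}$$

Let $\tau$ be a global trace. By Lemma 6.4 with no marks, we may assume that the processes after $i$ make fewer than $M$ moves, without changing $\pi_i(\tau)$. Replace each of these moves by the current snapshot in $\mathbf Q_i$. This gives a word $w\in E_i$ whose snapshots spell a demand $y$. By (2) and Lemma 6.3, we have $w\in H_i\cap\widehat I$ for some $I\in\mathcal I_{i-1}$.

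Conversely, let $w\in H_i\cap\widehat I\cap\{y\}{\uparrow}$. Lemmas 6.3 and 6.2 give $w'\in E_i$ with $y\sqsubseteq w'$ and $\pi_i(w')=\pi_i(w)$. Replace the snapshots of one embedding of $y$ by the transitions witnessing that $y$ is a demand, and erase the other snapshots. The result is a global trace with projection $\pi_i(w)$. This proves (3).

The procedure guesses a descent, and a demand together with its witness. The languages $\widehat I$ and $\{y\}{\uparrow}$ have NFAs with at most $M+1$ states. A grammar for the corresponding term of (3) can thus be built in time $2^{\mathrm{poly}(n)}$. ∎

*Proof of Theorem 3.5.* Enumerating all computations in Theorem 6.1 gives a grammar for $\mathrm{Loc}_i$ in time $2^{2^{\mathrm{poly}(n)}}$. For depth 1, the set $\mathrm{Loc}_i$ equals $T_i$ if all $T_j$ are non-empty, and is empty otherwise. For depth 2, Appendix B constructs a grammar in time $2^{\mathrm{poly}(n)}$. In each case, an emptiness test decides reachability, and Proposition 4.3 computes the weight. ∎

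The reduction to grammars also applies beyond pumping semirings.

**Corollary 6.5.** *Over any idempotent semiring, GenConfigReach is computable if and only if QuantReach is.*

*Proof.* Convert the grammar for $\mathrm{Loc}_i$ into a PDS. Give a transition reading $\delta$ the weight $\mathsf{wt}^i(\delta)$, and every other transition the weight $\mathbf 1$. Its accepting runs have the same set of weights as $\mathrm{Loc}_i$. The converse is the case of one process. ∎

For instance, QuantReach is computable over effective idempotent semirings without infinite ascending chains [15]. The network problem is therefore computable over these too, including all finite ones.

## 7 Lower Bounds and Threshold Problems

### 7.1 Relay Networks

Let $L_1,\dots,L_k$ be given by pushdown automata that accept in a final state with empty stack. Their *relay network* is a chain in which process $j$ simulates the $j$-th automaton and observes process $j-1$.

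Each transition $\delta$ reading a letter $x$ is split into two steps $\delta^+,\delta^-$ through a fresh state, which *displays* $x$. The first step performs the stack operation. The original states display nothing. For $j>1$, the step $\delta^+$ requires process $j-1$ to display $x$, and $\delta^-$ requires it to display nothing. All other steps are unguarded.

**Lemma 7.1.** *The tuples of words read along global traces are exactly the tuples $\langle w_1,\dots,w_k\rangle\in L_1\times\dots\times L_k$ with $w_1\sqsupseteq\dots\sqsupseteq w_k$.*

*Proof.* Between two $+$ steps, a process takes a $-$ step, at which its parent displays nothing. Its letters therefore match distinct letters of the parent, in order.

Conversely, fix embeddings and go through $w_1$ from left to right. For a letter that survives exactly in $w_1,\dots,w_j$, execute the $+$ steps of processes $1,\dots,j$ in order, and then their $-$ steps in order. Perform $\epsilon$-moves between these rounds as needed. ∎

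A lossy chain becomes exact when its first and last words have equal length. Aiswarya et al. [2] use the same device for string constraints.

### 7.2 Counting Semiring Operations

*Proof of Theorem 3.6.* We use the semiring of upward-closed languages over $A=\{0,1,\#\}$. Its unit is $A^*$, and every star equals the unit. For $m\geq 2$, put $\ell=3m+2$ and
$$L_1=\{u\#u^R\#v\},\qquad L_2=\{v\#u^R\#u\},$$
where $u,v$ range over $\{0,1\}^*$ and $u^R$ is the reversal of $u$. Then
$$W:=L_1\cap L_2\cap A^\ell=\{u\#u^R\#u\mid u\in\{0,1\}^m\}.$$

The relay network of $L_1$ and $L_2\cap A^\ell$ has size $O(m)$. That of $L_1$, $L_2$ and $A^\ell$ has size $O(\log m)$, since repeated squaring gives a grammar of that size for $A^\ell$. In both networks, give each $+$ step of process 1 reading $x$ the weight $\{x\}{\uparrow}$. All other steps have weight $\mathbf 1$. By Lemma 7.1, the set of shortest words in the weight of process 1 is $W$.

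The operations executed by an algorithm on such an input form a circuit for this weight. It thus suffices to show that the circuit has $2^{\Omega(m)}$ gates. We adapt the counting argument of [7, 9].

Let $W_g$ be the set of shortest words in the value of a gate $g$. At a product gate, $W_g$ is the concatenation of the sets of its arguments. At a sum gate, it is one of these sets or their union. At inputs and star gates, it contains only words of length at most 1.

Given $w\in W$, walk down from the output gate while maintaining
$$w=xyz,\qquad y\in W_g,\qquad xW_gz\subseteq W.$$
At a sum gate, move to an argument whose set contains $y$. At a product gate, move to the argument supplying the longer factor of $y$. Stop as soon as $|y|\le m$. Then $|y|>m/2$.

Write $w=u\#u^R\#u$. The first and third copies of each bit of $u$ are $2m+2$ positions apart, so one of them lies outside $y$. Thus $x$ and $z$ determine $w$, which forces $W_g=\{y\}$.

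The factor $y$ contains at most one $\#$, and at most two copies of each bit. Hence the pair $\langle g,|x|\rangle$ determines at least $(m-2)/4$ bits of $u$. Each pair therefore serves at most $2^{m-(m-2)/4}$ of the $2^m$ words in $W$. So the circuit has at least $2^{(m-2)/4}/\ell$ gates. ∎

### 7.3 Threshold Problems

In the tropical and arctic semirings, the weight of a process is its least and its greatest cost, respectively. Comparing it with a bound gives the reachability and safety problems of [13], for one process and given end configurations.

**Theorem 7.2.** *Given an acyclic network, a process $i$ and a number $r$, with numbers in binary, deciding whether the weight of $i$ is numerically at most $r$ is*

1. *NEXPTIME-complete over the tropical semiring;*
2. *coNEXPTIME-complete over the arctic semiring.*

*Both problems are hard already for three processes.*

*Proof.* The least cost is at most $r$ iff this holds for some grammar produced in Theorem 6.1. Likewise, the greatest cost exceeds $r$ iff this holds for some such grammar. Guess the grammar and evaluate its circuit. Each gate lengthens the numbers by at most one bit, so this takes exponential time.

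For hardness, fix a nondeterministic exponential-time Turing machine. Its accepting computations on a given input are encoded by the intersection of two context-free languages, with automata computable in polynomial time [11, Ch. 8]. Allow both languages to end in arbitrary padding, obtaining $L_1,L_2$ over an alphabet $A$. Let $\ell$ be an exponential bound on the length of the encodings. The input is accepted iff $L_1\cap L_2\cap A^\ell\ne\emptyset$.

Charge 1 for each letter read. In the relay network of $L_1,L_2,A^\ell$, process 1 has least cost at most $\ell$ iff this intersection is non-empty. In that of $A^\ell,L_1,L_2$, process 3 has greatest cost at most $\ell-1$ iff it is empty. ∎

## 8 Weights of Global Traces

Suppose all processes share one semiring. The *global weight* $\mathsf{wt}(\mathrm{Paths}_{\mathcal N})$ multiplies weights along the interleaved trace. It expresses, for example, the total cost of the network. It subsumes GenConfigReach, since we may give weight $\mathbf 1$ to the transitions of all processes but one.

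**Theorem 8.1.**

1. *Over every pumping semiring that is thin or commutative, the global weight of an acyclic network exists and is computable in time $2^{2^{\mathrm{poly}(n)}}$.*
2. *There is a finite pumping semiring over which the global weight is not computable, even for two processes.*

*Proof of (1).* Over a $\ge$-thin semiring, deleting letters cannot lower a weight. By Lemma 6.4 with $i=0$, it suffices to sum over the global traces of length less than $M$.

Over a $\le$-thin semiring, deleting letters cannot raise a weight. Give snapshots the weight $\mathbf 1$. By Lemma 6.3, the global weight is $\bigoplus_{I\in\mathcal I_k}\mathsf{wt}(I)$.

We treat the commutative case in Appendix C. ∎

*Proof of (2).* Let $D$ consist of the words over $\{\mathsf a,\mathsf b,\mathsf c,\mathsf d\}$ whose projections onto $\{\mathsf a,\mathsf b\}$ and $\{\mathsf c,\mathsf d\}$ lie in $(\mathsf{ab})^*$ and $(\mathsf{cd})^*$, respectively. Put
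$$K=D\setminus(\mathsf{acbd})^*.$$

We first show that $K$ is stable. Suppose $xU^jyV^jz\subseteq K$ for all $j$, with $U,V$ non-empty. Apply Example 3.2 to both projections. It gives $xU^*yV^*z\subseteq D$, and shows that both projections of every word in $U\cup V$ have even length.

A factor of a word in $(\mathsf{acbd})^*$ with this parity property has length divisible by 4. Deleting it leaves a word in $(\mathsf{acbd})^*$. So if $xU^*yV^*z$ met $(\mathsf{acbd})^*$, we would get $xyz\in(\mathsf{acbd})^*$, contradicting the case $j=0$. Hence $\mathcal S_K$ is a finite pumping semiring.

Given context-free languages $L_1,L_2$, form their relay network. Label the $+$ and $-$ steps of process 1 by $\mathsf a$ and $\mathsf b$, those of process 2 by $\mathsf c$ and $\mathsf d$, and all other steps by $\epsilon$. The weight of a step is the class of its label. This class is non-zero, because $\langle\mathsf b,\epsilon\rangle$ is a context of the empty language only.

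Every global trace spells a word in $D$. If it spells a word in $(\mathsf{acbd})^*$, then $|w_1|=|w_2|$, so $w_1=w_2$ by Lemma 7.1. Conversely, for $w_1=w_2\in L_1\cap L_2$, the schedule in that lemma spells such a word. Therefore
$$\mathsf{wt}(\mathrm{Paths}_{\mathcal N})\le[K]\iff L_1\cap L_2=\emptyset,$$
and the right-hand side is undecidable [11, Ch. 8]. ∎

The pumping hypothesis cannot be dropped from the commutative case either. Over the integers with $\max$ and $+$, charge $-1$ for each letter of process 1 and $+1$ for each letter of process 2. The global weight is then the number $0$ iff $L_1\cap L_2\neq\emptyset$.

## 9 Conclusion

The weight of each process in an acyclic network is computable over every pumping semiring, and the depth of the network determines whether this takes polynomial, exponential or doubly exponential time. For interleaved traces, some further hypothesis is necessary, and thinness or commutativity suffices. We have not characterised all semirings for which the global weight is computable. We close by comparing our results with earlier work.

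**Algebraic Program Analysis.** Esparza et al. [8] use derivation trees to solve polynomial equations efficiently over several classes of semirings. Their lossy and 1-bounded semirings satisfy the two thinness conditions, so efficient algorithms for one process were already available in those cases. Theorem 3.4 adds a single circuit for all pumping semirings. Its main new step is Lemma 4.2, which shows that the cycles of a standard regular approximation [12] add no weight.

**Language Closures.** The products $I(t)$ follow Courcelle [6], and exponential bounds for the closures of one grammar appear in [4, 10]. Our network bound depends on Lemma 5.1, which keeps the dependence on the preceding processes linear.

**Network Verification.** The network model and the two passes are due to Atig et al. [3]. Pumping semirings and the per-process problem are due to Nevatia and Basin [13]. The closest complexity result is by Aiswarya et al. [1], who prove that unweighted control-state reachability is NEXPTIME-complete for acyclic pushdown networks with lossy channels. Lemma 6.4 and Theorem 7.2 are in the same spirit, but concern networks that observe states. Computing weights also requires a description of all local traces, which Theorem 6.1 supplies.

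## A Proof of Lemma 4.2

**Part 1.** By induction on derivation trees and by (1) below $C$, every word of $L_X$, for $X\in C$, labels a path from $X^{\rm in}$ to $X^{\rm out}$.

Now suppose $X\Rightarrow^*uYv$ with $X,Y\in C$. Every label on the branch from $X$ to $Y$ belongs to $C$. By induction on the length of this branch, $u$ labels a path from $X^{\rm in}$ to $Y^{\rm in}$, and $v$ labels a path from $Y^{\rm out}$ to $X^{\rm out}$. Take $Y=X$.

**Part 2.** For $X,Y\in C$, define
$$\mathrm{Pre}_{XY}=\{u\mid\exists v.\ uL_Yv\preceq L_X\},\qquad \mathrm{Suf}_{XY}=\{v\mid\exists u.\ uL_Yv\preceq L_X\}.$$
Both $\mathrm{Pre}_{XX}$ and $\mathrm{Suf}_{XX}$ contain $\epsilon$. Moreover,
$$\mathrm{Pre}_{XY}\mathrm{Pre}_{YZ}\subseteq\mathrm{Pre}_{XZ},\qquad \mathrm{Suf}_{YZ}\mathrm{Suf}_{XY}\subseteq\mathrm{Suf}_{XZ}.$$
All non-terminals are productive, and (1) holds below $C$. Inspecting the edges therefore gives:

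- the label of an edge $X^{\rm in}\to Y^{\rm in}$ is contained in $\mathrm{Pre}_{XY}$;
- the label of an edge $Y^{\rm out}\to X^{\rm out}$ is contained in $\mathrm{Suf}_{XY}$;
- the label $F$ of an edge $X^{\rm in}\to X^{\rm out}$ satisfies $F\preceq L_X$.

A path between two in-states consists of edges between in-states and of *excursions*
$$X^{\rm in}\xrightarrow{\;g\;}X^{\rm out}\xrightarrow{\;v\;}Y^{\rm out}\longrightarrow Z^{\rm in}.$$
Here $g$ is read on one edge, and $v$ on zero or more edges between out-states. The last edge comes from a production $T\to YZ$ with $T\in C$.

We show that $gv\in\mathrm{Pre}_{XZ}$. Since $v\in\mathrm{Suf}_{YX}$, there is a word $u$ with $uL_Xv\preceq L_Y$. Since $C$ is strongly connected, there are words $u',v'$ with $u'L_Tv'\subseteq L_X$. Thus
$$(u'u)\,L_X\,(vL_Zv')\;\preceq\;u'L_YL_Zv'\;\subseteq\;L_X.$$
Lemma 4.1 gives $L_XvL_Zv'\preceq L_X$. As $\{g\}\preceq L_X$, we obtain $gvL_Zv'\preceq L_X$, as required.

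Composing edges and excursions shows that $\Lambda_X\subseteq\mathrm{Pre}_{XX}$. By Lemma 4.1 again, $\Lambda_XL_X\preceq L_X$.

Reversing all words and productions reverses the edges of $\mathcal A_C$ and exchanges in-states with out-states. The properties of $\preceq$ that we used are symmetric under reversal. Hence also $L_X\Theta_X\preceq L_X$, and the two inequalities give the claim. ∎

## B Networks of Depth Two

Fix a process $i$. Let $W_j$ be the regular language of paths in the control graph of process $j$, from its state in $\mathbf c$ to its state in $\mathbf c'$. Put $T_i'=T_i$. For $j\ne i$, put
$$T'_j=\begin{cases}T_j{\downarrow}\cap W_j&\text{if $j$ observes no process,}\\ T_j{\uparrow}\cap W_j&\text{otherwise.}\end{cases}$$
In the second case, no process observes $j$, because the depth is at most 2.

Let $L$ be the set of words whose projections lie in the languages $T_j'$ and whose guards all hold. It contains every global trace. We show that each $\tau\in L$ can be turned into a global trace without changing $\pi_i(\tau)$. We repair the processes $j\neq i$ one at a time.

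In the first case, $\pi_j(\tau)$ is a subword of some $w\in T_j$. Both are control paths with the same endpoints, so each maximal missing factor is a closed walk. Insert each such walk into $\tau$ as a contiguous block. Its letters are unguarded, and every other letter sees the same states as before.

In the second case, delete letters of process $j$ until its projection lies in $T_j$. This affects no other guard.

Thus $\pi_i(L)=\mathrm{Loc}_i$. By Section 5, each $T'_j$ with $j\ne i$ has an NFA of size $2^{\mathrm{poly}(n)}$. The product of these NFAs with an automaton tracking all current states still has size $2^{\mathrm{poly}(n)}$. Intersecting it with the context-free language $\pi_i^{-1}(T_i)$, and projecting, gives the required grammar. ∎

## C Global Weights over Commutative Semirings

By Proposition 3.3 and the thin case, we may assume that the semiring has no zero divisors. Let $\Psi(w)\in\mathbb N^\Delta$ count the transitions in $w$. By commutativity, $\mathsf{wt}(w)$ depends only on $\Psi(w)$, so we also apply $\mathsf{wt}$ to vectors.

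Consider a descent $t_1,\dots,t_k$. Let $A\subseteq\Delta$ contain, for each $i$, the letters of $\Delta_i$ that occur in a pump of some label of $t_i$. Let $b\in\mathbb N^{\Delta\setminus A}$ count, for each $i$, the letters of $\Delta_i\setminus A$ in the yield of $t_i$. By Lemma 5.1, the tree $t_i$ has at most $\beta^i/3$ nodes. So the entries of $b$ sum to at most $M$. A vector *fits* the descent if it agrees with $b$ outside $A$, and a word $w$ fits if $\Psi(w)$ does.

**Lemma C.1.** *Every global trace fits some descent of length $k$.*

*Proof.* Given $\tau$, put $w_k=\tau\in E_k$. Using (2), choose a shadow $w_{i-1}\in E_{i-1}$ of $w_i$, for $i=k,\dots,1$. Then $\pi_i(w_i)=\pi_i(\tau)$ and $w_0\in I_0$.

If $w_{i-1}\in I_{i-1}$, then $w_i\in H_i\cap\widehat{I_{i-1}}$. Thus $w_i$ arises by inserting pumps into a simple tree $t_i$, and $w_i\in I(t_i)=I_i$. This defines a descent. All letters of $\Delta_i$ inserted into $t_i$ belong to $A$, so $\tau$ fits. ∎

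**Lemma C.2.** *For every descent of length $k$, there are a fitting vector $y$ and a vector $p\in\mathbb N^\Delta$ with support $A$ such that $y+rp\in\Psi(\mathrm{Paths}_{\mathcal N})$ for all $r\in\mathbb N$.*

*Proof.* By induction on $i$, we construct words $v_{i,r}\in E_i$, for $r\in\mathbb N$, with two properties:

1. Every word of $I_i$ of length at most $r$ is a subword of $v_{i,r}$.
2. The number of occurrences in $v_{i,r}$ of each transition of processes $1,\dots,i$ is an affine function of $r$. It has positive slope for transitions in $A$, and is the constant given by $b$ otherwise.

Let $v_{0,r}$ consist of $r$ snapshots. For $i>0$, insert $r$ times at every node of $t_i$ the pump chosen in the proof of Lemma 5.2. This gives a word $w_r\in H_i\cap\widehat{I_{i-1}}$ with property 1, and with property 2 for the letters of $\Delta_i$. Its length is at most $\alpha(r+1)$, for an integer $\alpha\ge1$ independent of $r$.

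Some shadow of $w_r$ lies in $I_{i-1}$, and is therefore a subword of $v_{i-1,\alpha(r+1)}$. Lemma 6.2 yields a superword $v_{i,r}\in E_i$ of $w_r$. Its transitions in $\Delta_i$ are those of $w_r$, and its other transitions are those of $v_{i-1,\alpha(r+1)}$. Both properties follow.

Erasing the snapshots from the words $v_{k,r}$ proves the lemma. ∎

Let $R$ be the union of the languages $\tau A^*$, over all descents of length $k$ and all global traces $\tau$ that fit the descent and satisfy $|\tau|<(M+1)M$. A circuit for $R$ can be built in time $2^{2^{\mathrm{poly}(n)}}$. It remains to show that the weights of $R$ and of $\mathrm{Paths}_{\mathcal N}$ have the same upper bounds.

Given a global trace, choose a descent that it fits, and mark its at most $M$ letters outside $A$. By Lemma 6.4 with $i=0$, the trace is a permutation of a word in $R$. So every upper bound for $R$ is one for $\mathrm{Paths}_{\mathcal N}$.

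Conversely, let $s$ bound the weights of all global traces, and put $Z=\{z\in\mathbb N^\Delta\mid\mathsf{wt}(z)\le s\}$. Fix a descent, and write $\mathbb N^A$ for the vectors supported in $A$. For any vector $z$ and any $q$ with support $A$, we claim that
$$z+\mathbb Nq\subseteq Z\quad\text{implies}\quad z+\mathbb N^A\subseteq Z.\tag{4}$$
Indeed, given $x\in\mathbb N^A$, choose $r$ and $x'\in\mathbb N^A$ with $x+x'=rq$. Then $\mathsf{wt}(x)^j\,\mathsf{wt}(z)\,\mathsf{wt}(x')^j\le s$ for all $j$. There are no zero divisors, so (C1) gives $\mathsf{wt}(x+z)\le s$.

Lemma C.2 and (4) give $y+\mathbb N^A\subseteq Z$. Now let $\tau$ be any global trace fitting the descent, and put $z=\Psi(\tau)\in Z$. Since $z$ and $y$ agree outside $A$, we can choose $q$ with support $A$ such that $z+q\in y+\mathbb N^A$. Then $z+\mathbb Nq\subseteq Z$, and (4) gives $z+\mathbb N^A\subseteq Z$. Thus $s$ bounds the weights of $\tau A^*$, and hence those of $R$. This completes the proof of Theorem 8.1. ∎
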